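\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\vt}{\vartheta}

\title{The maximum height of a relative of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For distinct primes $p_1,\dots,p_n$ with product $N$, consider the polynomial $P_N(x)=(1-x^N)\prod_{i<j}(1-x^{N/(p_ip_j)})/\prod_i(1-x^{N/p_i})$, and let $M(n)$ be the largest absolute value that one of its coefficients can have. Liu proved that $M(n)=2^{n^2/2+O(n\log n)}$. We replace this estimate by the asymptotic formula $M(n)\sim C'n^{1/4}\,2^{\binom n2}(e/2\pi n)^{n/2}$, where $C'$ is a positive constant. Equivalently, the ratio of $M(n)$ to the product of the first $n-2$ central binomial coefficients has a finite positive limit. The proof uses Fourier analysis and inequalities of Littlewood--Offord type to describe the residues $p_j^{-1}\pmod{p_i}$ when the height is maximal.
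\end{abstract}

\section{Introduction}

The \emph{height} of an integer polynomial is the largest of the absolute values of its coefficients. There is a large literature on heights of cyclotomic polynomials, surveyed in \cite{Sanna}. For distinct primes $p,q,r$, it is classical that $\Phi_{pq}(x)$ has height 1, and by a theorem of Gallot and Moree \cite{GallotMoree} so does $(1-x)\Phi_{pqr}(x)$. Liu \cite{Liu} viewed these as the cases $n=2$ and $n=3$ of the family
\[P_N(x)=\frac{(1-x^N)\prod_{1\leq i<j\leq n}(1-x^{N/(p_ip_j)})}{\prod_{i=1}^n(1-x^{N/p_i})},\]
in which $N$ is the product of the distinct primes $p_1,\dots,p_n$. He showed that for each $n$ the heights of these polynomials have a finite maximum $M(n)$, that $M(4)=2$, and that $M(n)=2^{n^2/2+O(n\log n)}$.

Liu's lower bound for $M(n)$ is the product
\[L(n)=\prod_{d=1}^{n-2}\binom{d}{\lfloor d/2\rfloor}.\]
His best upper bound, $n\cdot2^{\binom{n-2}2-1}$, requires $\deg P_N<N$ and exceeds $L(n)$ by a factor of $n^{n/2+o(n)}$. Bzd\c{e}ga \cite{BzdegaCircle} later gave another proof that $M(n)\geq2^{n^2/2+O(n\log n)}$ by evaluating $P_N$ on the unit circle. We know of no sharper estimates.

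We will show that $L(n)$ is the true order of magnitude. More precisely, there is a constant $C\geq1$ such that for every $\varepsilon>0$,
\[M(n)=\bigl(C+O_\varepsilon(n^{-1/2+\varepsilon})\bigr)L(n),\qquad\text{and hence}\qquad M(n)\sim C'\,n^{1/4}\,2^{\binom n2}\Bigl(\frac{e}{2\pi n}\Bigr)^{n/2}\]
for some $C'>0$. No condition is placed on the primes or on the degree. We do not determine the value of $C$.

As in \cite{Liu}, we express the coefficients through the residues $p_j^{-1}\pmod{p_i}$, which we regard as lengths on the edges of a complete graph. Liu's construction adds a vertex all of whose edges are very short, and this multiplies the height by a central binomial coefficient. We run the construction backwards: when the height is maximal, some vertex can be deleted at almost exactly the same price. The price is computed with Erd\H os's form of the Littlewood--Offord inequality \cite{Erdos}. (A central binomial coefficient also appears as an upper bound in work of Bzd\c{e}ga \cite{BzdegaHeight}, for the analogous series in which only the pairs containing one fixed index are kept.) Most of the work goes into showing that such a vertex exists.

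Section 2 collects some combinatorial inequalities. Section 3 gives a formula for the coefficients and describes the effect of adding or deleting a prime. In Section 4 we prove that a large height forces the edge lengths to spread over many separated scales. In Section 5 we sharpen this for the shortest edges when the height is maximal, and in Section 6 we deduce the asymptotic formula.

\section{Preliminaries}

Put $b_d=\binom d{\lfloor d/2\rfloor}$ and $\beta_d=2^{-d}b_d$. The sequence $\beta_d$ is nonincreasing, and Stirling's formula gives
\begin{equation}\label{stirling}
\beta_d=\sqrt{\frac2{\pi d}}\left(1-\frac{2-(-1)^d}{4d}+O(d^{-2})\right).
\end{equation}
We write $R(n)=M(n)/L(n)$ and $\ell(n)=2^{-\binom n2}L(n)$, so that
\begin{equation}\label{ell}
\ell(n)=\tfrac12\beta_{n-2}\,\ell(n-1),\qquad \ell(n)=e^{o(n)}(2\pi)^{-n/2}\,n!^{-1/2}.
\end{equation}
The letter $\sigma$ with a subscript always denotes a uniformly random element of $\{0,1\}$, and distinct such bits are independent.

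We will quote two standard results. The first is \emph{Erd\H os's inequality} \cite{Erdos}. If $|a_1|,\dots,|a_d|\geq\delta>0$, then the probability that $\sum\sigma_ja_j$ lies in a given union of $k$ half-open intervals of length $\delta$ is at most the sum of the $k$ largest of the numbers $2^{-d}\binom dj$. This sum is at most $k\beta_d$, and for $k\geq3$ it is at most
\begin{equation}\label{erdosk}
k\beta_d\bigl(1-c_0\min(1,k^2/d)\bigr)
\end{equation}
with an absolute constant $c_0>0$. The second is \emph{Finner's inequality} \cite{Finner}. If events $E_1,\dots,E_k$ are determined by independent variables, each of which affects at most two of the events, then $\Pr(\bigcap E_j)\leq\prod\Pr(E_j)^{1/2}$.

We also need a version of Erd\H os's inequality that tolerates a few small terms. The first half of its proof is a supersaturation argument in the spirit of Kleitman \cite{Kleitman}.

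\begin{lemma}\label{defect}
Let $a_1,\dots,a_d$ be nonzero reals with $|a_1|$ minimal, and let $I$ be a half-open interval. Suppose that at most $u$ of the $|a_j|$ are less than the length of $I$. Let $\rho$ be the probability that $\sum\sigma_ja_j\in I$ for both values of $\sigma_1$. Then $\Pr(\sum\sigma_ja_j\in I)\leq\beta_d+u\rho/d$.
\end{lemma}
\begin{proof}
By complementing bits we may assume that all $a_j>0$. Let $\mathcal A$ be the family of subsets of $[d]$ whose sums lie in $I$, and let $e_k$ be the number of edges of the cube in direction $k$ with both ends in $\mathcal A$. Give a set $x$ the weight $\binom d{|x|}$. Then $|\mathcal A|$ is the expected total weight of the members of $\mathcal A$ on a random maximal chain. These members are consecutive. By unimodality, their total weight is at most $b_d$ plus the sum, over the steps between them, of the smaller of the two weights. A given edge between levels $h$ and $h+1$ lies on the chain with probability $1/((d-h)\binom dh)=1/((h+1)\binom d{h+1})$. Hence $|\mathcal A|\leq b_d+\frac2d\sum_ke_k$.

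At most $u$ of the $e_k$ are nonzero. For $k\neq1$, send an edge $\{x,x\cup\{k\}\}$ in $\mathcal A$ to $\{x,x\cup\{1\}\}$ if $1\notin x$, and to $\{(x\cup\{k\})\setminus\{1\},x\cup\{k\}\}$ otherwise. This map is injective, and the new edge lies in $\mathcal A$ because $a_1\leq a_k$. Thus $e_k\leq e_1=2^{d-1}\rho$.
\end{proof}

The last lemma is a weak form of theorems of S\'ark\"ozy \cite{Sarkozy} and Lev \cite{Lev}.

\begin{lemma}\label{sumset}
Let $A=-A$ be a set of integers in $[-Y,Y]$ with $0\in A$ and $|A|>1$, and let $q=\gcd A$. Then $q|A|\leq3Y$, and every multiple of $q$ in $[-Y,Y]$ is a sum of $O(Y/(q|A|))$ elements of $A$.
\end{lemma}
\begin{proof}
Let $a=\max A$, so that $q|A|\leq3a$. The image of $A$ generates $q\Z/a\Z$ and has at least $|A|/3$ elements. In the corresponding Cayley graph, the balls of radius 1 about every third point of a geodesic are disjoint, so the diameter is $k=O(a/(q|A|))$. Any multiple of $q$ in $[-Y,Y]$ is therefore a sum of $k$ elements of $A$ and at most $k+Y/a$ copies of $\pm a$.
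\end{proof}

\section{Coefficients of $P_N(x)$}

We think of $V=[n]$ as the vertex set of a complete graph. For each edge $ij$, choose $\theta_{ij}\in p_i^{-1}\Z$ and $\theta_{ji}\in p_j^{-1}\Z$ with $\theta_{ij}+\theta_{ji}=1/(p_ip_j)$. Thus $p_i\theta_{ij}$ is an inverse of $p_j$ modulo $p_i$. Attach a bit $\sigma_{ij}=\sigma_{ji}$ to each edge, and for $y_i\in p_i^{-1}\Z$ put
\[\chi=\prod_{i<j}(-1)^{\sigma_{ij}},\qquad X_i=y_i-\sum_{j\neq i}\sigma_{ij}\theta_{ij}.\]
Let $c_n(m)$ be the coefficient of $z^m$ in $(1-z)^{1-n}$.

\begin{prop}\label{formula}
For $k=N\sum y_i$, the coefficient of $x^k$ in $P_N(x)$ is $2^{\binom n2}\,\E\bigl[\chi\, c_n(\sum_i\lfloor X_i\rfloor)\bigr]$.
\end{prop}
\begin{proof}
Expand the product over pairs. The term indexed by $\sigma$ contributes $\chi$ times the coefficient of $x^{N\sum X_i}$ in $(1-x^N)/\prod(1-x^{N/p_i})$. The solutions of $\sum m_i/p_i=\sum X_i$ in nonnegative integers are given by $m_i/p_i=X_i-\lfloor X_i\rfloor+h_i$, where the $h_i$ are nonnegative integers with sum $\sum\lfloor X_i\rfloor$. They are counted by a coefficient of $(1-z)^{-n}$, and the factor $1-x^N$ multiplies this series by $1-z$.
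\end{proof}

Every integer $k$ has the form $N\sum y_i$, and the proposition holds for every choice of the $\theta_{ij}$. The numbers $\vt_{ij}=\theta_{ij}-1/(2p_ip_j)$ satisfy $\vt_{ji}=-\vt_{ij}$. We normalize our choice so that $|\vt_{ij}|\leq\frac12$, and call $w_{ij}=|\vt_{ij}|$ the \emph{length} of $ij$. Since $\theta_{ij}$ is a nonzero multiple of $1/p_i$ within $1/(4p_i)$ of $\vt_{ij}$,
\begin{equation}\label{lengths}
\frac1{p_i}\leq|\theta_{ij}|\leq\frac12,\qquad\frac45w_{ij}\leq|\theta_{ij}|\leq\frac43w_{ij},\qquad w_{ij}\leq w_{ik}\implies|\theta_{ij}|\leq|\theta_{ik}|.
\end{equation}
If $U\subset V$ and $\sum_{j\in U}1/p_j<2$, then using $\vt$ instead of $\theta$ on the edges inside $U$ increases each $X_i$ by less than $1/p_i$. It therefore changes none of the $\lfloor X_i\rfloor$.

Let $R_0(n)L(n)$ be the maximum height of $P_N$ subject to $\sum1/p_i<2$. The following is Liu's construction \cite[Lemma 5.3]{Liu}, freed from its genericity hypothesis.

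\begin{lemma}\label{extend}
The sequence $R_0(n)$ is nondecreasing. In particular, $R(n)\geq R_0(n)\geq R_0(2)=1$.
\end{lemma}
\begin{proof}
Take a coefficient $a$ of $P_N$, where $\sum1/p_i<2$. In Proposition~\ref{formula}, replace $\theta$ by $\vt$, and increase the $y_i$ slightly so that no $X_i$ is ever an integer. Add a vertex $0$ with $\vt_{0j}=-\vt_{j0}=\delta$ and $y_0=(s+\frac12)\delta$, where $s=\lfloor\frac{n-1}2\rfloor$ and $\delta>0$ is small. The old floors are unchanged, while $\lfloor X_0\rfloor$ is $0$ if $\sum\sigma_{0j}\leq s$ and $-1$ otherwise. Since
\[\sum_{h\leq s}(-1)^h\binom nh=-\sum_{h>s}(-1)^h\binom nh=(-1)^sb_{n-1}\]
and $c_{n+1}(m)-c_{n+1}(m-1)=c_n(m)$, the expression in Proposition~\ref{formula} becomes $\pm b_{n-1}a$.

This value is stable under small perturbations of the data. By Dirichlet's theorem, we can choose large primes $p_0',\dots,p_n'$ in turn so that for $i<j$ an inverse of $p_j'$ modulo $p_i'$ lies within $2$ of $p_i'\vt_{ij}$. Rounding each $y_i$ to a multiple of $1/p_i'$ then exhibits $\pm b_{n-1}a$ as a coefficient of $P_{p_0'\cdots p_n'}$.
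\end{proof}

To delete primes, it is convenient to use generating functions. For $U\subset V$, let $H(U)$ be $2^{-\binom{|U|}2}$ times the height of the polynomial belonging to $\prod_{i\in U}p_i$. Put
\[\phi(x)=\frac{z^{-\lfloor x\rfloor}}{1-z},\qquad F_U(y)=(1-z)\,\E\Bigl[\chi\prod_{i\in U}\phi(X_i)\Bigr],\]
where $\chi$ and the $X_i$ are formed from the edges inside $U$. By Proposition~\ref{formula}, all Laurent coefficients of $F_U(y)$ have absolute value at most $H(U)$, and for some $y$ the constant term is $\pm H(U)$.

Fix an edge $ij$, and let $X_i^0$ and $X_i^1$ be the values of $X_i$ for $\sigma_{ij}=0$ and $1$. Let $E_{ij}$ be the event $\lfloor X_i^0\rfloor\neq\lfloor X_i^1\rfloor$. It says that $X_i^0$ lies, modulo 1, in a certain half-open interval of length $|\theta_{ij}|$. The difference $\Delta_{ij}=\phi(X_i^0)-\phi(X_i^1)$ is a signed power of $z$ on $E_{ij}$ and vanishes elsewhere. The average of $(-1)^{\sigma_{ij}}\phi(X_i)\phi(X_j)$ over $\sigma_{ij}$ is
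\begin{equation}\label{split}
\tfrac12\Delta_{ij}\,\phi(X_j^0)+\tfrac12\phi(X_i^1)\,\Delta_{ji}.
\end{equation}
(Compare the two-term congruence in \cite[Proposition 6.3]{Liu}.) We estimate the resulting terms as follows.

\begin{lemma}\label{delete}
Let $S\subset V$, and allow some bits on edges meeting $S$ to be frozen. Let $\Psi$ be a random monomial in $z$ depending only on the edges meeting $S$, and write $|\Psi|$ for the absolute value of its coefficient. Then the coefficients of $(1-z)\E[\chi\Psi\prod_{i\notin S}\phi(X_i)]$ have absolute value at most $\E|\Psi|\cdot H(V\setminus S)$.
\end{lemma}
\begin{proof}
Conditionally on the edges meeting $S$, the expression is $\pm\Psi F_{V\setminus S}(y')$ for some $y'$.
\end{proof}

\section{$P_N(x)$ with large height}

In this section we show that the lengths for a polynomial of large height resemble those produced by iterating Lemma~\ref{extend}. Fix $c=10^{-6}$. Call a sequence of distinct vertices $v_1,\dots,v_m$ \emph{graded} if there are numbers $0<\delta_1\leq\dots\leq\delta_m\leq m^{-20}$ such that
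\begin{itemize}
\item $\delta_b\geq m\delta_a$ whenever $b-a\geq m^{1-c}$;
\item for each $a$, all but at most $m^{1-c}$ of the $b\neq a$ satisfy $m^{-1}\leq w_{v_av_b}/\min(\delta_a,\delta_b)\leq m$.
\end{itemize}

\begin{prop}\label{graded}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $H(V)\geq\ell(n)$, then there is a graded sequence of length $(1-o(1))n$.
\item[(b)] If all lengths are at most $1/n$ and $H(V)\geq n^{-(1/2+c/3)n}$, then there is a graded sequence of length at least $n/2$.
\end{enumerate}
\end{prop}

The proof takes up the rest of the section. We will attach an integer frequency to each vertex, show that the edges at a typical vertex are close to fractions with a small common denominator, and then show that denominators greater than 1 reduce the height.

Assume throughout that $n$ is large and $H(V)\geq n^{-0.9n}$. Put $K=\lceil n^c\rceil$ and $\gamma=K/\sqrt n$. Write $\ee(x)=e^{2\pi ix}$, let $\|x\|$ be the distance from $x$ to $\Z$, and let $T_ag(x)=g(x+a)$. An \emph{averaging operator} $A$ is convolution with a complex measure on $\mathbf R/\Z$ of total variation at most 1, and $\hat A(\xi)$ denotes its Fourier multiplier. The \emph{spectrum} of a function is the support of its Fourier transform.

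We begin with two reductions. Let $V_0=\{i:p_i>\sqrt n\}$. By Mertens's theorem, $\sum_{i\in V_0}1/p_i\leq1+\log2+o(1)<2$, so we may use $\vt$ in place of $\theta$ inside $V_0$. Choose $y$ corresponding to a largest coefficient. By Cauchy's estimate, $H(V)\leq|F_V(y)|$ at some $z=e^{-\lambda}$ with $\operatorname{Re}\lambda=1$ and $|\operatorname{Im}\lambda|\leq\pi$. There
\[\phi(x)=e^{\lambda x}f(x),\qquad f(x)=\frac{e^{-\lambda(x-\lfloor x\rfloor)}}{1-e^{-\lambda}}.\]
The periodic function $f$ satisfies $|f|<1.6$, jumps by exactly 1 at each integer, and has bounded derivative elsewhere. Once the bits on the edges not inside $V_0$ are fixed, $\sum X_i$ is constant and at most $\deg P_N/N\ll\log^2n$. Hence, for suitable $y_i\in[0,1)$,
\begin{equation}\label{periodic}
H(V)\leq e^{o(n)}\Bigl|\E\,\chi\prod_{i\in V_0}f(X_i)\Bigr|.
\end{equation}
In such expressions, for the rest of this section, $\chi$ and the $X_i$ are formed using $\vt$ from the edges inside the index set of the product.

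Next we bound the denominators. Consider all affine forms in the $y_i$ and $\vt_{ij}$ ($i<j$) with integer coefficients of size at most $n^{30}$. Homogenize them, and require each to be $0$, at least $1$, or at most $-1$, according to its present sign. This system is solvable, so by Cramer's rule it has an integer solution with entries $n^{O(n^2)}$. We may thus replace the $y_i$ and $\vt_{ij}$ by fractions with a common denominator $Q$, where $n\leq Q\leq2^{n^3}$, without changing the sign of any of these forms. The floors of the $X_i$ and of $\sum y_i$ are preserved, and $\prod f(X_i)=e^{-\lambda\sum y_i}\prod\phi(X_i)$, so \eqref{periodic} still holds. We use these new values until the end of the section.

For $i\in V_0$ and $b\in\Z$, define
\[|b|_i=\Bigl(\frac1n\sum_{j\in V_0\setminus\{i\}}\|b\vt_{ij}\|^2\Bigr)^{1/2}.\]
This satisfies the triangle inequality.

\begin{lemma}\label{localize}
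There exist $W\subset V_0$ and, for $i\in W$, reals $y_i$, integers $\xi_i$, and continuous functions $g_i$ on $\mathbf R/\Z$ with the following properties.
\begin{enumerate}
\item[(i)] $H(V)\leq e^{o(n)}n^{|W|-n}\,|\E\,\chi\prod_{i\in W}g_i(X_i)|$.
\item[(ii)] $\sum|\hat g_i(\xi)|\leq n^4$, and $\|g_i-A_if\|_\infty\leq n^{-20}$ for some averaging operator $A_i$.
\item[(iii)] $|\xi-\xi_i|_i\leq2\gamma$ for every $\xi$ in the spectrum of $g_i$.
\item[(iv)] The numbers $e_{ij}=\|(\xi_i-\xi_j)\vt_{ij}-\frac12\|$ satisfy $\sum_{i<j}e_{ij}^2\leq5n\log n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(x)=Q\int_0^{1/Q}f(x+t)\,dt$. On $Q^{-1}\Z$ this is $f$ times a constant $1+O(1/Q)$, so \eqref{periodic} holds with $g$ for $f$. Since $\hat f(\xi)=1/(\lambda+2\pi i\xi)$, we have $\sum|\hat g|\ll\log Q$, whence $\sum|\hat g|\leq n^4$.

Form $Z\subset V_0$ by selecting each vertex independently with probability $1/K$, and put $\psi_i(b)=\exp(-\frac12\sum_{l\in Z\setminus\{i\}}\|b\vt_{il}\|^2)$. The expectation of $\psi_i(b)$ is at most $\exp(-n|b|_i^2/4K)$, which is less than $e^{-K/4}$ if $|b|_i>\gamma$. We can therefore fix $Z$ so that $|Z|\leq2n/K$ and, for all $i$,
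\begin{equation}\label{sample}
\sum_{|\xi-\xi'|_i>\gamma}|\hat g(\xi)\hat g(\xi')|\,\psi_i(\xi-\xi')\leq n^{-40}.
\end{equation}
Expand $g(X_l)$ in a Fourier series for each $l\in Z$, and average over the edges meeting $Z$. For some choice of frequencies $\zeta_l$ we obtain
\[\Bigl|\E\,\chi\prod_{i\in V_0}g(X_i)\Bigr|\leq n^{4|Z|}\Bigl|\E\,\chi\prod_{i\in V_0\setminus Z}h_i(X_i)\Bigr|,\qquad\hat h_i(\xi)=\hat g(\xi)\prod_{l\in Z}\frac{1-\ee((\zeta_l-\xi)\vt_{il})}2.\]
Each $h_i$ has the form $A_if$. From
\begin{equation}\label{sine}
|\sin\pi x|\leq\exp(-\|x-\tfrac12\|^2)
\end{equation}
we get $|\hat h_i(\xi)\hat h_i(\xi')|\leq|\hat g(\xi)\hat g(\xi')|\psi_i(\xi-\xi')$. By \eqref{sample}, there is a $|\cdot|_i$-ball of radius $\gamma$ outside which $\sum|\hat h_i|\leq n^{-20}$. (This is trivial if the full sum is at most $n^{-20}$. Otherwise, choose the center at random with weights $|\hat h_i|$.) Write $h_i=g_i+g_i'$, where $g_i$ is the part of the Fourier series in this ball.

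Expand $\prod(g_i+g_i')$, indexing the terms by the set $U$ of vertices at which $g_i'$ is chosen. Since $\sum_Un^{-|U|}<3$, some term contributes at least $n^{-|U|}/3$ times the whole in absolute value. In that term, fix the bits on the edges meeting $U$ and use $|g_i'|\leq n^{-20}$. This gives (i) and (ii) with $W=V_0\setminus(Z\cup U)$.

The expectation in (i) has absolute value at least $n^{-n}$. Expanding all the $g_i$, we find $\xi_i$ in their spectra with $\prod_{i<j}|\sin\pi(\xi_i-\xi_j)\vt_{ij}|\geq n^{-5n}$. These satisfy (iii), and (iv) follows from \eqref{sine}.
\end{proof}

For a vertex $i\in W$ and a set $D\subset V_0\setminus\{i\}$, we will use the translation-invariant seminorm
\[\|g\|_D=\sup_x\E\,\Bigl|g\Bigl(x-\sum_{j\in D}\sigma_{ij}\vt_{ij}\Bigr)\Bigr|.\]
It is at most $\|g\|_\varnothing=\|g\|_\infty$, and averaging operators do not increase it.

\begin{lemma}\label{filter}
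Let $A$ be an averaging operator with $|\hat A-1|\leq100/K$ on the spectrum of $g_i$. Then $\|Ag_i-g_i\|_D\leq K^{-1/2}\|g_i\|_D+n^{-10}$.
\end{lemma}
\begin{proof}
Put $x_k=\|(A-1)^kg_i\|_D$. For $t>0$, the operator $e^{t(A-1)}$ is an averaging operator, so Taylor's formula gives $tx_k\leq2x_{k-1}+\frac12t^2x_{k+1}$. This yields the Kallman--Rota inequality $x_k^2\leq4x_{k-1}x_{k+1}$ \cite{KallmanRota}. If the lemma failed, induction would give $x_{k+1}\geq4^{-k^2}K^{-k/2}n^{-10}$. But $x_{k+1}\leq(100/K)^{k+1}n^4$ by Lemma~\ref{localize}(ii), and these bounds are incompatible for $k=30/c$.
\end{proof}

Call $i\in W$ \emph{high} if
\begin{equation}\label{high}
(1+|t|)\bigl(|\xi_i-t|_i+\gamma\bigr)^2>K^{-2}\qquad\text{for all }t\in\Z.
\end{equation}

\begin{lemma}\label{mosthigh}
All but at most $n/K$ vertices of $W$ are high.
\end{lemma}
\begin{proof}
For each vertex that is not high, choose a $t$ violating \eqref{high}. Fix a power $Y$ of 2, and consider the $m$ vertices with $Y\leq1+|t|<2Y$. If there are any, then $Y\leq n/K^4$, and each has $|\xi_i-t|_i^2\leq1/(K^2Y)$. At least $m^2/4Y$ ordered pairs of them share the same $t$, and for such a pair with $i\neq j$,
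\[\tfrac1{12}\leq e_{ij}^2+\|(\xi_i-t)\vt_{ij}\|^2+\|(\xi_j-t)\vt_{ij}\|^2.\]
Summing gives $m^2/Y\ll m+n\log n+mn/(K^2Y)$, so $m\ll nK^{-2}\sqrt{\log n}$. There are $O(\log n)$ choices of $Y$.
\end{proof}

Call $i$ \emph{essential} if it is high and $\|g_i\|_\infty\geq1/(K\sqrt n)$. For the next three lemmas, fix an essential vertex $i$ and abbreviate $\vt_{ij}$ to $\vt_j$. The first lemma follows Hal\'asz's method \cite{Halasz} of applying sumset estimates to the level sets of a characteristic function.

\begin{lemma}\label{structure}
There are integers $1\leq q\ll K^8$ and $\xi'$, with $|\xi'|\geq n^{0.9}$ and $|\xi'-\xi_i|_i\ll K^{32}/\sqrt n$, such that for all but $O(nK^{-54})$ of the $j\in V_0$,
\[\vt_j=r_j+\eta_j,\qquad r_j\in q^{-1}\Z,\qquad|\xi'\eta_j|\leq K^{31}.\]
\end{lemma}
\begin{proof}
Let $\xi^\circ$ be an element of the spectrum of $g_i$ of least absolute value $\Xi$. By \eqref{high}, $\Xi\geq n^{0.9}$. Let $\kappa$ be a Jackson kernel with spectrum in $(-\Xi,\Xi)$, that is, a probability density with $\kappa(x)\ll\Xi(1+\Xi\|x\|)^{-4}$. Then $\kappa*g_i=0$, so
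\[g_i=A_i(f-\kappa*f)+O(n^{-20}),\qquad|f-\kappa*f|(x)\ll(1+\Xi\|x\|)^{-3}+\Xi^{-1}.\]
With $p=K^{-3}$, the averaging operator
\[A=\prod_j\Bigl(1-p+\frac p2\ee(-\xi_i\vt_j)T_{\vt_j}+\frac p2\ee(\xi_i\vt_j)T_{-\vt_j}\Bigr)\]
has $|\hat A-1|\leq2\pi^2pn(2\gamma)^2<100/K$ on the spectrum of $g_i$. It is dominated by the probability measure $\mu$ obtained by omitting the phases, and $0\leq\hat\mu(b)\leq\exp(-pn|b|_i^2)$. By comparison with the Fej\'er kernel, $\mu$ gives mass $O(\Xi^{-1}\sum_{|b|\leq\Xi}\hat\mu(b))$ to any arc of length $1/\Xi$. So Lemma~\ref{filter} gives
\[\frac1{K\sqrt n}\ll\|A(f-\kappa*f)\|_\infty\ll\frac1\Xi\sum_{|b|\leq\Xi}\exp(-pn|b|_i^2).\]
Hence $B=\{b\in\Z:|b|\leq\Xi,\ |b|_i\leq K^2/\sqrt n\}$ has $|B|\gg\Xi/(K\sqrt n)$.

Let $Y\geq1$ be the least power of 2 for which $B+[-Y,Y]$ contains at least $K^{-30}\Xi$ integers. Then $Y\leq\Xi$. By Lemma~\ref{sumset}, $\xi^\circ$ is a sum of $O(K^{30})$ of these integers. Discarding their components in $B$ leaves an integer $\xi'$ with $|\xi'|\ll K^{30}Y$ and $|\xi'-\xi_i|_i\ll K^{32}/\sqrt n$. By \eqref{high}, $|\xi'|\geq n^{0.9}$, so $Y\geq n^{0.8}$.

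By the minimality of $Y$, a maximal subset of $B$ with mutual distances greater than $Y$ has at most $K^{-30}\Xi/Y$ elements. One of them is within $Y$ of at least $K^{30}Y|B|/\Xi$ elements of $B$. Therefore
\[B'=\{b\in\Z:|b|\leq Y,\ |b|_i\leq2K^2/\sqrt n\}\]
has $|B'|\gg K^{29}Y/\sqrt n$. Let $q=\gcd B'$. Lemma~\ref{sumset} shows that $q\ll\sqrt n/K^{29}$ and that
\begin{equation}\label{multiples}
|b|_i\ll K^{-27}/q\qquad\text{for all }b\in q\Z\cap[-Y,Y].
\end{equation}
If $t\in[0,q)$ is the residue of $\xi'$ modulo $q$, then $\xi'-t$ is a sum of $O(K^{30})$ such $b$. Thus $|\xi_i-t|_i+\gamma\ll K^3/q$, and \eqref{high} gives $q\ll K^8$.

Finally, let $r_j$ be a multiple of $1/q$ nearest to $\vt_j$. If $|\eta_j|\geq1/Y$, then the mean of $\|b\vt_j\|^2=\|b\eta_j\|^2$ over $b\in q\Z\cap[-Y,Y]$ is $\gg1$. By \eqref{multiples}, this happens for $O(nK^{-54})$ values of $j$.
\end{proof}

Discard the exceptional $j$ in Lemma~\ref{structure}, and also the $O(K^{68})$ values with $\|(\xi'-\xi_i)\vt_j\|>K^{-2}$. Put $J=K^{50}$ and $x_j=\xi'\eta_j$. Define the \emph{type} of a remaining $j$ to be the pair $(r_j\bmod1,\lfloor J^{13}x_j\rfloor)$. There are $O(K^{39}J^{13})$ types. Discard those with fewer than $n/J^{15}$ members, and call the surviving $j$ \emph{good} for $i$. All but $O(nK^{-54})$ vertices are good, and they satisfy $|\eta_j|\leq n^{-0.8}$. Replacing $q$ by a divisor, we assume that the good $r_j$ generate $q^{-1}\Z/\Z$.

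A \emph{word} is a formal sum $u=\sum m_j\vt_j$ over good $j$, with $m_j\in\Z$. Its \emph{size} is $\sum|m_j|$. We put $r(u)=\sum m_jr_j\bmod1$, $\eta(u)=\sum m_j\eta_j$, and $x(u)=\xi'\eta(u)$.

\begin{lemma}\label{word}
There are an integer $\xi^*$ with $|\xi^*|\leq2|\xi'|$ and a word $u$ of size at most $J^{10}$ with $r(u)=0$ such that $\|(\xi^*-\xi_i)\vt_j\|\leq1/K$ for all good $j$, and
\[\tfrac14\leq|\xi^*\eta(u)|\leq\tfrac12+o(1),\qquad|1-\ee(\xi'u)|\geq(4-o(1))\,|\xi^*\eta(u)|.\]
\end{lemma}
\begin{proof}
We first observe that if an integer $\xi$ has $\|(\xi-\xi')\vt_j\|\leq K^{-10}$ for all good $j$, then
\begin{equation}\label{notsmall}
|\xi\eta_j|\geq K^{-10}\quad\text{for some good }j.
\end{equation}
Otherwise the residue $t\in[0,q)$ of $\xi$ would satisfy $|\xi_i-t|_i\ll K^{-10}$, contrary to \eqref{high}. In particular, we can fix a good index $j_0$ such that $x_*=x_{j_0}$ satisfies $K^{-10}\leq|x_*|\leq K^{31}$.

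Since $|1-\ee(x)|\geq4|x|$ for $|x|\leq\frac12$, the last assertion of the lemma follows from the preceding one provided that $\|(\xi'-\xi^*)u\|=o(1)$. If some word $v$ of size at most $J^3$ satisfies
\begin{equation}\label{forbidden}
J^{-7}\leq|x(v)|\leq|x_*|/J,
\end{equation}
then we may take $\xi^*=\xi'$ and let $u$ be a suitable multiple of $qv$. Assume there is no such word.

By Dirichlet's approximation theorem, for each good $j$ there are integers $1\leq k_j\leq J$ and $a_j$ with $|k_jx_j-a_jx_*|\leq|x_*|/J$. The corresponding word has size at most $J^2$. So $\alpha_j=a_j/k_j$ satisfies
\[|x_j-\alpha_jx_*|\leq J^{-7},\qquad|\alpha_j|\leq2K^{41},\qquad\alpha_{j_0}=1.\]
We claim that the least common denominator $k$ of the $\alpha_j$ is at most $J$. If not, some of them have least common denominator $k'\in(J,J^2]$. Then $1/k'$ is congruent modulo 1 to a sum of fewer than $k'$ of the $\alpha_j$. Correcting by a multiple of $\vt_{j_0}$ gives a word $v$ of size at most $J^3$ with $|x(v)-x_*/k'|\leq J^{-5}$. This word satisfies \eqref{forbidden}, a contradiction.

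Let $\Gamma\subset k^{-1}\Z\times(q^{-1}\Z/\Z)$ be generated by the pairs $(\alpha_j,r_j)$, and let $\alpha>0$ be minimal with $(\alpha,0)\in\Gamma$. The quotient of $\Gamma$ by $(q,0)=q(\alpha_{j_0},r_{j_0})$ has order at most $kq^2\leq J^2$. As before, we obtain a word $v$ of size at most $J^3$ with $r(v)=0$ and $|x(v)-\alpha x_*|\leq J^{-5}$.

The homomorphism $(s,r)\mapsto s/\alpha\bmod1$ on $\Gamma$ depends only on $r$, so there is an integer $a$ with $\alpha_j/\alpha\equiv ar_j\pmod1$ for all good $j$. Let $h$ be an integer nearest to $\alpha x_*$, and put $\nu=h/(\alpha x_*)\in[0,2]$. Choose an integer $b\equiv-ha\pmod q$ with $|b-\nu\xi'|\leq q$. For good $j$,
\[b\vt_j\equiv-har_j+\nu x_j+O(q|\eta_j|)\equiv O(J^{-7})\pmod1.\]
Put $\xi^*=\xi'-b=(1-\nu)\xi'+O(q)$. Then $|\xi^*|\leq2|\xi'|$, and $\xi^*\eta(v)=\alpha x_*-h+o(1)$ has absolute value at most $\frac12+o(1)$. Applying \eqref{notsmall} to $\xi^*$ gives $|\xi^*/\xi'|\geq K^{-41}$. As $\alpha\geq1/J$, it follows that $|\xi^*\eta(v)|\geq J^{-3}$. Some multiple $u$ of $v$, of size at most $J^6$, therefore has $\frac14\leq|\xi^*\eta(u)|\leq\frac12+o(1)$. It also has $\|bu\|\ll1/J$, as required.
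\end{proof}

We can now bound the contribution of an essential vertex with the sharp constant.

\begin{lemma}\label{onevertex}
Suppose that $|\xi^*|\geq n^{30}$, and let $D$ be a set of good $j$ with $|\xi^*\eta_j|\geq\frac12-\frac4K$. Then
\[\|g_i\|_D\leq(1+o(1))\frac{\beta_{|D|}}{2q}.\]
\end{lemma}
\begin{proof}
Take $u$ from Lemma~\ref{word}, and a word $v$ of size less than $q$ with $r(v)=1/q\bmod1$. Obtain random words $\tilde u$ and $\tilde v$ from them by replacing each $j$ with a uniformly random index of the same type. This preserves $r$ and changes $x$ by at most $J^{-3}$. Each type has at least $n/J^{15}$ members, so for $\xi$ in the spectrum of $g_i$, Cauchy--Schwarz gives
\[\E\|\xi\tilde u-\xi'u\|\leq J^{-3}+J^{10}J^{15/2}|\xi-\xi'|_i\ll J^{-3},\]
and likewise for $v$. Thus Lemma~\ref{filter} applies to both of the operators
\[A^{(a)}=\frac1{qJ}\sum_{k=a}^{J-1+a}\ \sum_{l=0}^{q-1}\ee(-\xi'(ku+lv))\,\E\,T_{k\tilde u+l\tilde v}\qquad(a=0,1).\]
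With $\omega=\ee(\xi'u)$, it follows from this and Lemma~\ref{localize}(ii) that
\begin{equation}\label{omega}
|1-\omega|\,\|g_i\|_D\leq(1+o(1))\,\|(A^{(0)}-\omega A^{(1)})f\|_D+O(n^{-10}).
\end{equation}
The function on the right is bounded in absolute value by the mean, over $\tilde u$ and $\tilde v$, of
\[\frac1{qJ}\sum_{k=0}^{J-1}\sum_{l=0}^{q-1}T_{k\tilde u+l\tilde v}|f-T_{\tilde u}f|.\]

Fix $\tilde u$ and $\tilde v$. Up to an error $O(n^{-30})$, the function $|f-T_{\tilde u}f|$ is the indicator of a half-open arc of length $|\eta(\tilde u)|=(1+o(1))|\eta(u)|$. Its translates by $k\tilde u$ tile an arc $J$ times as long. Also $l\tilde v$ is congruent to $l/q$ up to an error of at most $q^2K^{31}/|\xi'|=o(J|\eta(u)|)$. So the $qJ$ translates are disjoint and lie in $I+q^{-1}\Z$ for an interval $I$ of length $(1+o(1))J|\eta(u)|$.

Modulo $1/q$, the sum $\sum_{j\in D}\sigma_{ij}\vt_j$ equals $\sum_{j\in D}\sigma_{ij}\eta_j$, which is $o(1/q)$. By Erd\H os's inequality, it lies in any given translate of $I+q^{-1}\Z$ with probability at most $(2+o(1))J|\xi^*\eta(u)|\beta_{|D|}$. Now divide by $qJ$ and use \eqref{omega} and Lemma~\ref{word}.
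\end{proof}

It remains to multiply these bounds together.

\begin{proof}[Proof of Proposition~\ref{graded}]
Restore the subscript $i$ on $q$, $\xi^*$, $r_j$, and $\eta_j$, and let $t_i\in[0,q_i)$ be the residue of $\xi_i^*$ modulo $q_i$. Call a pair $ij$ of essential vertices \emph{regular} if each is good for the other and $e_{ij}\leq1/K$. Only $O(n^2K^{-54})$ pairs are irregular. Discard the $O(n/K^2)$ vertices that lie in more than $nK^{-52}$ of them.

For a regular pair, $r_{ji}=-r_{ij}$, since these fractions have denominators $O(K^8)$ and $|r_{ij}+r_{ji}|\leq2n^{-0.8}$. Call $i$ and $j$ \emph{compatible} if $t_i=t_j$ or $\min(q_i,q_j)=1$. For a regular compatible pair, $(\xi_i^*-\xi_j^*)r_{ij}$ is an integer, and therefore
\begin{equation}\label{half}
|(\xi_i^*-\xi_j^*)\eta_{ij}|\geq\tfrac12-\tfrac3K,\qquad\text{while}\qquad|\xi_i^*\eta_{ij}|\leq2K^{31}.
\end{equation}
So a pair with $t_i=t_j$ and $1\leq\xi_j^*/\xi_i^*\leq1+K^{-32}$ is irregular. The vertices with $|\xi_i^*|$ in a range $[x,n^{30}x]$ can thus be split into $O(K^{40}\log n)$ classes containing no regular pair. It follows that
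\begin{equation}\label{spread}
\text{each range $[x,n^{30}x]$ contains $|\xi_i^*|$ for at most $n_1=nK^{-11}$ vertices $i$.}
\end{equation}
Discard also the vertices with $|\xi_i^*|\leq n^{30}$. Let $V'$ be the set of remaining essential vertices, ordered by increasing $|\xi_i^*|$. Let $m=|V'|$, and let $m'$ be the number of $i\in V'$ with $q_i>1$.

For $i\in V'$, let $d_i$ be the number of earlier vertices compatible with $i$. Let $D_i$ consist of those among them for which $ij$ is regular and $|\xi_j^*|\leq|\xi_i^*|/n$. Then $|D_i|\geq d_i-2n_1$, and by \eqref{half}, Lemma~\ref{onevertex} applies to $D_i$. Averaging over the edges from $i$ to $D_i$, for each $i$ in increasing order, gives
\[\E\prod_{i\in V'}|g_i(X_i)|\leq\prod_{i\in V'}\|g_i\|_{D_i}\leq e^{o(n)}\prod_{i\in V'}\bigl(2\pi q_i^2(d_i+1)\bigr)^{-1/2},\]
uniformly in $y$. Here we used \eqref{stirling} and the fact that only $O(K^9n_1)=O(n/K^2)$ vertices have $d_i\leq Kn_1$.

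Let $m_t$ be the number of $i\in V'$ with $q_i>1$ and $t_i=t$. Suppose that $i$ is the $k$th vertex of $V'$. If $q_i=1$, then $d_i+1=k$. Otherwise, say that $i$ is the $a$th vertex with $q>1$ and the $b$th of these with its value of $t$. Then $d_i+1=k-a+b\geq kb/a$. Hence $\prod(d_i+1)\geq m!\prod_tm_t!/m'!$. By the multinomial theorem,
\[\frac{m'!}{\prod_tm_t!}\prod_{i\in V'}q_i^{-2}\leq\Bigl(\sum_{t\geq0}\max(2,t+1)^{-2}\Bigr)^{m'}=\Bigl(\frac{\pi^2}6-\frac34\Bigr)^{m'}\leq0.9^{m'}.\]
All vertices of $W\setminus V'$ have $\|g_i\|_\infty\leq2$, and all but $O(n/K)$ of them have $\|g_i\|_\infty<1/(K\sqrt n)$. So Lemma~\ref{localize}(i) and \eqref{ell} give
\[H(V)\leq e^{o(n)}(K\sqrt n)^{m-n}\,\frac{0.9^{m'/2}}{(2\pi)^{m/2}\,m!^{1/2}}\leq e^{o(n)}\,\ell(n)\,(3/K)^{n-m}\,0.9^{m'/2}.\]
In case (a), this forces $m-m'=(1-o(1))n$. In case (b), it forces $m\geq(\frac23-o(1))n$, and $m'=0$ because every good $r_{ij}$ is $0$.

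List the vertices of $V'$ with $q_i=1$ as $v_1,v_2,\dots$ by decreasing $|\xi^*|$. By \eqref{half}, a regular pair $v_av_b$ with $a<b$ has $\frac15\leq|\xi^*_{v_a}\vt_{v_av_b}|\leq2K^{31}$. Drop the last $\lceil n_1\rceil$ terms of the list. For each remaining $a$, let $\delta_a$ be the least of the numbers $|\vt_{ij}|$ that is at least $1/(5|\xi^*_{v_a}|)$. Then $\delta_a\leq2K^{31}/|\xi^*_{v_a}|$, and \eqref{spread} shows that the sequence is graded.

Since each $\delta_a$ is the length of an edge, the conditions for being graded are sign conditions on forms whose signs we preserved when introducing $Q$. They therefore hold for the original lengths too.
\end{proof}

\section{$P_N(x)$ with maximum height}

In this section, $n$ is large and $P_N$ has height $M(n)$. We fix $y$ so that the constant term of $F_V(y)$ is $\pm H(V)=\pm R(n)\ell(n)$. For every edge $ij$, Lemma~\ref{delete} together with \eqref{split} and \eqref{ell} gives
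\begin{equation}\label{pin}
\beta_{n-2}\,\frac{R(n)}{R(n-1)}\leq\Pr(E_{ij})+\Pr(E_{ji}).
\end{equation}
Our aim is to find an edge for which one term on the right is negligible and the other is barely more than $\beta_{n-2}$.

Fix $0<\varepsilon<\frac14$ and put $\Lambda=\lceil\log^2n\rceil$. Let $t(j)$ be the greatest length of an edge at $j$. Let $s(j)$ be the largest $s$ for which there are $\Lambda$ edges at $j$ whose lengths are at least $10s$ and differ pairwise by factors of at least 10. If there is no such $s$, put $s(j)=0$. Call $ij$ a \emph{pivot} for $i$ if $w_{ij}\leq s(j)$. In that case \eqref{lengths} shows that the $2^\Lambda$ subset sums of the corresponding $\theta_{jl}$ are more than $|\theta_{ji}|$ apart modulo 1, so
\begin{equation}\label{pivot}
\Pr(E_{ji})\leq2^{-\Lambda}\qquad\text{if $ij$ is a pivot for $i$.}
\end{equation}

\begin{lemma}\label{manypivots}
Let $v_1,\dots,v_m$ be graded, with $m\geq n^{\varepsilon/2}$, and put $G=\lceil m^{1-c/2}\rceil$. If $b\geq a+G$, then $s(v_b)\geq n^{10}\delta_a$. Consequently $v_a$ has at least $m-a-2G$ pivots of length at most $n\delta_a$.
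\end{lemma}
\begin{proof}
There are $\Lambda$ indices $h\in[a+G/2,b)$, at least $4m^{1-c}$ apart, with $\delta_h/m\leq w_{v_hv_b}\leq m\delta_h$. These lengths differ by factors of at least $m$. Moreover, $\delta_h/\delta_a$ exceeds any fixed power of $m$, so the lengths are at least $10n^{10}\delta_a$. The last assertion follows by considering the edges $v_av_b$ with $b\geq a+G$.
\end{proof}

By Lemma~\ref{extend} and Proposition~\ref{graded}(a), we may fix a graded sequence $v_1,v_2,\dots$ of length $(1-o(1))n$, with its numbers $\delta_a$ and $G$. Assume for the moment that
\begin{equation}\label{temporary}
R(n)\geq0.99R(n-1).
\end{equation}
Then every pivot $ij$ for $i$ has $\Pr(E_{ij})\geq0.98\beta_n$. Since $1/(2\sqrt{0.3})<0.92$, it satisfies
\begin{equation}\label{nogain}
\Pr(E_{ij})>\tfrac12\beta_{\lceil0.3n\rceil}.
\end{equation}

\begin{lemma}\label{nolong}
Suppose that $ij$ is a pivot for $i$, and that at least $0.3n$ other edges at $i$ have lengths in $[w_{ij},x]$, where $x\leq n^{-2}$. Then $t(i)\leq nx$.
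\end{lemma}
\begin{proof}
Suppose that $w_{il}>nx$. Select $\lceil0.3n\rceil$ of the given edges, and condition on all bits except theirs and $\sigma_{il}$. The selected edges and $ij$ move $X_i$ by less than $nx/2<|\theta_{il}|$ in total. So at most one value of $\sigma_{il}$ allows $E_{ij}$. For that value, Erd\H os's inequality bounds the probability of $E_{ij}$ by $\beta_{\lceil0.3n\rceil}$. This contradicts \eqref{nogain}.
\end{proof}

Applying this to the shortest pivot for $v_a$, and using Lemma~\ref{manypivots}, we find that
\begin{equation}\label{short}
t(v_a)\leq n^2\delta_a\leq n^{-17}\qquad\text{for }a\leq0.65n.
\end{equation}

\begin{prop}\label{monotone}
$R(n)\geq R(n-1)$ for all sufficiently large $n$.
\end{prop}
\begin{proof}
Since $R\geq1$, the inequality \eqref{temporary} holds for arbitrarily large $n$. For such an $n$, every vertex has an edge of length at most $n^{-17}$ by \eqref{short}, so $\sum1/p_i<2$ by \eqref{lengths}. Thus $R(n)=R_0(n)\leq R_0(n+1)\leq R(n+1)$. In particular \eqref{temporary} holds for $n+1$, and we conclude by induction.
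\end{proof}

So \eqref{temporary} and its consequences hold for all large $n$. Put $a_0=G\lceil\log^4n\rceil$ and $w_*=n^{10}\delta_{a_0}\leq n^{-9}$. By Lemma~\ref{manypivots}, $s(v_a)\geq w_*$ for $a\geq a_0+G$. Hence only $o(n)$ vertices $j$ have $s(j)<w_*$.

\begin{lemma}\label{twopivots}
If $i$ has two pivots of length at most $w\leq w_*$, then $t(i)\leq5nw$.
\end{lemma}
\begin{proof}
Let $ij$ and $il$ be the shortest and second shortest pivots for $i$. Consider the other edges from $i$ to the vertices $v_a$ with $a_0+G\leq a\leq0.65n$. There are at least $0.6n$ of them. Their lengths are at most $n^{-17}$, and at least $w_{il}$ because a shorter one would be a pivot. If $0.3n$ of them have length at most $5w$, then Lemma~\ref{nolong} gives the result.

Otherwise, select $\lceil0.3n\rceil$ of them of length greater than $5w$, and condition on all bits except theirs and $\sigma_{il}$. For each value of $\sigma_{il}$, the event $E_{ij}$ confines the contribution of the selected edges to an arc. The two arcs are disjoint, and their union lies in an arc of length $|\theta_{ij}|+|\theta_{il}|<4w$. By Erd\H os's inequality, $\Pr(E_{ij})\leq\frac12\beta_{\lceil0.3n\rceil}$, contrary to \eqref{nogain}.
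\end{proof}

We now examine the smallest scales. Let $l_1$ be a vertex minimizing $t$. Given $l_k$, put $\tau_k=t(l_k)$, and let $l_{k+1}$ minimize $t$ among the vertices with $s\geq n^2\tau_k$. Note that $\tau_{k+1}\geq n^2\tau_k$. By induction, Lemma~\ref{manypivots} and \eqref{short} show that for $k\leq\log^3n$ the vertex $l_k$ exists and $\tau_k\leq n^2\delta_{kG}\leq w_*/n^2$. We will only use $k=O(\Lambda)$. Define increasing sequences of sets by
\[S_k=\{j:t(j)<\tau_k\},\qquad U_k=\{j:s(j)<n^2\tau_k\}.\]
Then $S_1=\varnothing$ and $|U_k|=o(n)$.

\begin{lemma}\label{nested}
$S_{k+1}\subset U_k\subset S_{k+2\Lambda}$.
\end{lemma}
\begin{proof}
The first inclusion follows from the choice of $l_{k+1}$. For the second, let $j\in U_k$, and consider the $\Lambda+1$ edges $jl_h$ with $k+2\leq h\leq k+\Lambda+2$. If $jl_h$ is not a pivot for $j$, then its length lies in $(n^2\tau_{h-1},\tau_h]$. There cannot be $\Lambda$ such edges, since $s(j)<n^2\tau_k$. So $j$ has two pivots of length at most $\tau_{k+\Lambda+2}$, and Lemma~\ref{twopivots} gives $t(j)<\tau_{k+2\Lambda}$.
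\end{proof}

The following construction will be used twice. Let $S\subset S_k$ be nonempty and put $u=|U_k|$. For each $j\in S$ in turn, choose as its \emph{partner} a vertex $j'\notin U_k$, not already chosen, with $w_{jj'}$ minimal. The edges $jj'$ are disjoint, and $jj'$ is a pivot for $j$. Let $Z$ be the set of vertices outside $U_k$ that were not chosen, and let $r=|Z|\geq n-2u$. Put
\[Y_j=\sum_{l\in Z}\sigma_{jl}\theta_{jl},\qquad Y_j'=\sum_{l\notin Z\cup\{j,j'\}}\sigma_{jl}\theta_{jl}.\]
All edges at $j$ have length at most $n^{-9}$. So $E_{jj'}$ is the event that $Y_j+Y_j'$ lies in a fixed half-open real interval $I_j$ of length $|\theta_{jj'}|$, and $\Delta_{jj'}$ is its indicator times a fixed signed power of $z$. The $Y_j$ are independent. By Erd\H os's inequality,
\begin{equation}\label{partner}
\Pr(Y_j+x\in I_j)\leq\beta_r=(1+O(u/n))\beta_n\qquad\text{for all }x.
\end{equation}

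\begin{prop}\label{few}
$|U_{3\Lambda}|\leq n^\varepsilon$.
\end{prop}
\begin{proof}
Suppose not. We will find many vertices at the same scale and show that deleting them all costs too little. By Lemma~\ref{nested}, $|S_{5\Lambda}|>n^\varepsilon$. The inequality $|S_{k+2\Lambda}|>|S_k|^{1+c/4}$ can hold for only boundedly many consecutive terms of $k=5\Lambda,7\Lambda,\dots$. So there is a $k=O(\Lambda)$ with $|S_k|>n^\varepsilon$ and $u=|U_k|\leq|S_k|^{1+c/4}$. Choose $h<k$ so that $S=S_{h+1}\setminus S_h$ has $m\geq|S_k|/k$ elements. Then $u\leq m^{1+c/3}$.

Every $j\in S$ has $t(j)\geq\tau_h$ and $s(j)<n^2\tau_h$. Suppose that $S$ contained a graded sequence of length at least $m/4$, with first scale $\delta$. Lemma~\ref{manypivots} would give $n^{10}\delta<n^2\tau_h$. Together with Lemma~\ref{twopivots}, it would then give $t\leq5n^2\delta<\tau_h$ for the first vertex, which is impossible. So Proposition~\ref{graded}(b) implies that
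\begin{equation}\label{cancel}
H(S')\leq(m/2)^{-(1/2+c/3)|S'|}\qquad\text{whenever }S'\subset S\text{ and }|S'|\geq m/2.
\end{equation}

Choose partners for $S\subset S_k$. Let $B$ be a large absolute constant, and put
\[D_j=\{x\in\mathbf R:\Pr(Y_j+x\in I_j)\geq(1-Bu/n)\beta_r\}.\]
By \eqref{pin}, \eqref{pivot}, and Proposition~\ref{monotone}, $\Pr(E_{jj'})\geq(1-O(u/n))\beta_r$. So \eqref{partner} and Markov's inequality give $\Pr(Y_j'\notin D_j)\ll1/B$. Since $u=o(n)$, \eqref{erdosk} shows that a subset of $D_j$ with mutual distances at least $|\theta_{jj'}|$ has $O(\sqrt{Bu})$ elements. Hence $I_j-D_j$ is covered by $O(\sqrt{Bu})$ translates of $I_j$, and the event $C_j=\{Y_j\in I_j-D_j\}$ has probability $O(\sqrt{Bu}\,\beta_r)$. If $E_{jj'}$ holds and $C_j$ does not, then $Y_j'\notin D_j$.

Apply \eqref{split} to every edge $jj'$, and divide its first term according to whether $C_j$ holds. This writes $2^mF_V(y)$ as a sum of $3^m$ terms, indexed by partitions $S=S'\sqcup S''\sqcup S'''$. Each has the form in Lemma~\ref{delete}, with $m$ deleted vertices and
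\[\Psi=\prod_{j\in S'}\Delta_{jj'}1_{C_j}\prod_{j\in S''}\Delta_{jj'}(1-1_{C_j})\prod_{j\in S'''}\Delta_{j'j}.\]
We claim that the coefficients of each term are at most $(\beta_r/10)^mR(n-m)\ell(n-m)$ in absolute value.

Suppose first that $|S'|\leq m/2$. Average over the $Y_j$ using \eqref{partner}. Then apply Finner's inequality to the events $Y_j'\notin D_j$ for $j\in S''$ and $E_{j'j}$ for $j\in S'''$, which do not involve the $Y_j$. This gives
\[\E|\Psi|\leq\beta_r^{|S'|+|S''|}\,O(1/B)^{|S''|/2}\,2^{-\Lambda|S'''|/2}\leq(\beta_r/10)^m\]
if $B$ is large enough.

Suppose instead that $|S'|>m/2$. Before using Lemma~\ref{delete}, average over the edges inside $S'$. These affect only the sign and $\prod_{j\in S'}\Delta_{jj'}$, and the average of that signed product is a monomial. Multiplied by $1-z$, it is a signed sum of $2^{|S'|}$ series $F_{S'}(y')$. Its coefficient is therefore at most $2^{|S'|}H(S')$ in absolute value. Now average over the remaining bits, using $\Pr(C_j)$ for $j\in S'$, \eqref{partner} for $j\in S''$, and Finner's inequality for $j\in S'''$. By \eqref{cancel}, in place of $\E|\Psi|$ we get at most
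\[2^{|S'|}H(S')\,O(\sqrt{Bu})^{|S'|}\,\beta_r^m\leq O(\sqrt B\,m^{-c/6})^{|S'|}\,\beta_r^m\leq(\beta_r/10)^m.\]

This proves the claim. Since $\beta_r\leq2\beta_n$ and $m=o(n)$, \eqref{ell} and Proposition~\ref{monotone} now give
\[H(V)\leq0.6^m(\beta_n/2)^mR(n-m)\ell(n-m)<R(n)\ell(n),\]
a contradiction.
\end{proof}

\section{Asymptotics of $M(n)$}

Only a few vertices lie at the smallest scales, so we can afford to delete one of them using its partner. It remains to decide which one.

\begin{thm}\label{main}
There is a constant $C\geq1$ such that for every $\varepsilon>0$,
\[M(n)=\bigl(C+O_\varepsilon(n^{-1/2+\varepsilon})\bigr)\prod_{d=1}^{n-2}\binom d{\lfloor d/2\rfloor}.\]
Consequently $M(n)\sim C'n^{1/4}\,2^{\binom n2}(e/2\pi n)^{n/2}$ for a constant $C'>0$.
\end{thm}
\begin{proof}
Keep the notation of Section 5. We will show that
\begin{equation}\label{step}
R(n)\leq\bigl(1+O(n^{-\frac32(1-\varepsilon)})\bigr)R(n-1).
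\end{equation}
Let $ij$ be a shortest edge of the whole graph, so that $w_{ij}\leq\tau_1$.

Suppose that $ij$ is a pivot for one of its ends, say $i$. By \eqref{pin} and \eqref{pivot}, it is not also a pivot for $j$. So $s(i)<w_{ij}$, and $i\in U_1\subset S_{3\Lambda}$. All edges at $i$ then have lengths in $[w_{ij},n^{-9}]$, and Erd\H os's inequality gives $\Pr(E_{ij})\leq\beta_{n-2}$. Now \eqref{step} follows from \eqref{pin} and \eqref{pivot}.

Otherwise $i$ and $j$ both lie in $U_1\subset S_{3\Lambda}$. Choose partners for $\{i,j\}$ with $k=3\Lambda$, so that $u\leq n^\varepsilon$ by Proposition~\ref{few}. Let $\rho_i$ be the probability that $E_{ii'}$ holds for both values of $\sigma_{ij}$, and define $\rho_j$ similarly. Apply \eqref{split} to $ii'$ and $jj'$. In three of the four resulting terms, $\E|\Psi|\leq2^{-\Lambda}$. In the fourth, $\Psi=\Delta_{ii'}\Delta_{jj'}$ is a fixed signed power of $z$ times the indicator of $E_{ii'}\cap E_{jj'}$, an event of probability at most $\beta_r^2$. The outcomes for which this event holds for both values of $\sigma_{ij}$ have probability $\rho_i\rho_j$, and their contributions cancel in pairs. Since $R(n)\geq R(n-2)$, Lemma~\ref{delete} yields
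\[\beta_{n-2}\beta_{n-3}\leq\beta_r^2-\rho_i\rho_j+3\cdot2^{-\Lambda}.\]
Hence $\rho_i\rho_j\ll\beta_n^2u/n$, and we may assume that $\rho_i\ll\beta_n\sqrt{u/n}$.

Apply Lemma~\ref{defect} to the $n-2$ numbers $\theta_{il}$ with $l\neq i,i'$. By \eqref{lengths}, $|\theta_{ij}|$ is the least of their absolute values, and at most $2u$ of these are less than $|\theta_{ii'}|$. Therefore
\[\Pr(E_{ii'})\leq\beta_{n-2}+\frac{2u\rho_i}{n-2}=\bigl(1+O((u/n)^{3/2})\bigr)\beta_{n-2}.\]
Using \eqref{pin} and \eqref{pivot} for the edge $ii'$, we again obtain \eqref{step}.

The errors in \eqref{step} are summable. With Proposition~\ref{monotone} and Lemma~\ref{extend}, this shows that $R(n)$ has a finite limit $C\geq1$ and that $R(n)=C+O(n^{-1/2+3\varepsilon/2})$. As $\varepsilon$ was arbitrary, the first formula follows. For the second, \eqref{stirling} shows that $\ell(n)$ is asymptotic to a positive constant times $(2\pi)^{-n/2}(n-2)!^{-1/2}n^{-1/2}$, and hence to a positive constant times $n^{1/4}(e/2\pi n)^{n/2}$.
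\end{proof}

\begin{rmk}
By \cite{Liu}, $M(n)=L(n)$ for $n=2,3,4$. Lemma~\ref{extend} and Proposition~\ref{monotone} show that $C=1$ if and only if $M(n)=L(n)$ for all sufficiently large $n$. We do not know whether this is the case.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BzdegaHeight}
B.~Bzd\c{e}ga. On the height of cyclotomic polynomials. \emph{Acta Arith.}, 152, 2012. arXiv:1012.3897.

\bibitem{BzdegaCircle}
B.~Bzd\c{e}ga. Products of cyclotomic polynomials on unit circle. arXiv:1606.07622, 2016.

\bibitem{Erdos}
P.~Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{Finner}
H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20:1893--1901, 1992.

\bibitem{GallotMoree}
Y.~Gallot and P.~Moree. Neighboring ternary cyclotomic coefficients differ by at most one. \emph{J. Ramanujan Math. Soc.}, 24:235--248, 2009.

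\bibitem{Halasz}
G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{KallmanRota}
R.~R. Kallman and G.-C. Rota. On the inequality $\|f'\|^2\leq4\|f\|\cdot\|f''\|$. In \emph{Inequalities II}, pages 187--192. Academic Press, 1970.

\bibitem{Kleitman}
D.~J. Kleitman. A conjecture of Erd\H os--Katona on commensurable pairs among subsets of an $n$-set. In \emph{Theory of Graphs (Tihany, 1966)}, pages 215--218. Academic Press, 1968.

\bibitem{Lev}
V.~F. Lev. Optimal representations by sumsets and subset sums. \emph{J. Number Theory}, 62:127--143, 1997.

\bibitem{Liu}
R.~I. Liu. Coefficients of a relative of cyclotomic polynomials. \emph{Acta Arith.}, 165:301--325, 2014. Numbering follows arXiv:1209.6026.

\bibitem{Sanna}
C.~Sanna. A survey on coefficients of cyclotomic polynomials. \emph{Expo. Math.}, 40:469--494, 2022.

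\bibitem{Sarkozy}
A.~S\'ark\"ozy. Finite addition theorems, I. \emph{J. Number Theory}, 32:114--130, 1989.

\end{thebibliography}

\end{document}
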